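\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Lines through four curves as zeros of a linear homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Julia Viro expressed through linking numbers a signed count of the lines
that meet four disjoint closed curves in $\R P^3$ in a prescribed cyclic
order. We give a short proof of her theorem. The two terms of the formula
come from the degrees of two maps $\R^8\to\R^8$, and the lines come from
the zeros of the straight-line homotopy between these maps. The same
homotopy gives an explicit sign for each line and proves the affine
version of the theorem.
\end{abstract}

\section{Introduction}

Lines in 3-space depend on four parameters, so four closed curves usually
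have finitely many common transversals. Their number changes as the curves
move. Viro \cite{V1,V2} discovered that if the transversals are sorted by
the order in which they visit the curves, and counted with suitable signs,
then the result depends only on linking numbers.

She proved this by studying the singular surface formed by the
transversals of three of the curves. Here we treat all four curves at
once. In homogeneous coordinates, two linear equations with one parameter
say both that four points are collinear and that they come in the right
order. The solutions of these equations are counted by the Brouwer degree.

\subsection{In Projective Space}

Let $C_1,\dots,C_4$ be disjoint oriented smooth closed curves in $\R P^3$.
They need not be connected or zero-homologous. As usual,
$\lk(C_i,C_j)\in\frac12\mathbb Z$ is half the intersection number of $C_j$
with a chain bounded by $2C_i$.

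\medskip\noindent{\bf General Position.}
Call a line meeting all four curves a \emph{transversal}. We make the
assumptions of \cite{V1}:
\begin{enumerate}
\item[(G1)] There are finitely many transversals.
\item[(G2)] A transversal meets each $C_i$ in just one point $p_i$.
\item[(G3)] The tangent lines of the curves at these four points are
pairwise skew.
\item[(G4)] No nonsingular quadric containing the transversal is tangent
to all four curves at these points.
\end{enumerate}
(In \cite{V1} the second condition excludes all lines with five points on
the link, and the fourth is worded for all quadrics. We need only the
weaker forms above.)

Let $\mathcal P$ be the set of transversals on which $p_1,p_2,p_3,p_4$ lie
in this cyclic order, that is, on which $p_1,p_3$ separate $p_2$ from
$p_4$.

\begin{thm}[Viro, on Transversals in a Cyclic Order]\label{T1}
Under these assumptions the lines $L\in\mathcal P$ carry natural weights
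$\omega(L)=\pm1$ with
$$\sum_{L\in\mathcal P}\omega(L)=
2\bigl(\lk(C_1,C_2)\lk(C_3,C_4)-\lk(C_2,C_3)\lk(C_4,C_1)\bigr).$$
\end{thm}

The weight is the sign of the determinant \eqref{weight} below. It is a
projective invariant of $L$ and the four oriented tangent lines. In
particular, the absolute value of the right hand side is a lower bound for
the number of lines in $\mathcal P$.

\medskip\noindent{\bf The Idea of the Proof.}
Let $x_i$ range over the cone in $\R^4$ lying over $C_i$. The degree of the
difference map $x_j-x_i$ is $2\lk(C_i,C_j)$. So the two products in
Theorem~\ref{T1} are, up to a common factor, the degrees of
$$(x_2-x_1,\ x_4-x_3)\qquad\text{and}\qquad(x_2-x_3,\ x_4+x_1).$$
Join these two maps by a segment. The degree can jump only when a
nontrivial zero appears, and the nontrivial zeros correspond exactly to
the lines of $\mathcal P$.

\subsection{In Affine Space}

\begin{thm}[Viro, on Transversals in a Linear Order]\label{T2}
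Suppose in addition that the curves lie in $\R^3\subset\R P^3$, and let
$\mathcal A\subset\mathcal P$ be the set of transversals on which
$p_1,p_2,p_3,p_4$ lie in this linear order. Then, with the same weights,
$$\sum_{L\in\mathcal A}\omega(L)=\lk(C_1,C_2)\lk(C_3,C_4).$$
\end{thm}

The further results of \cite{V1}, on circles, repeated curves and higher
dimensions, are not considered here.

\subsection{Transversals in Literature}

Lines meeting a knot or link four times were studied by Pannwitz \cite{P},
Morton and Mond \cite{MM}, and Kuperberg \cite{K}. Budney, Conant,
Scannell and Sinha \cite{BCSS} obtained the knot invariant of degree two
as a signed count of such lines. See \cite{D} for a survey.

The only earlier proof of Theorem~\ref{T1} known to me is Viro's. In
\cite{V1} three of the curves are perturbed so that their common secants
degenerate in the simplest way. The surface swept by these secants is
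resolved into a union of tori, mapped to $\R P^3$ with Whitney pinch
points. It is oriented along the nondegenerate secants, and the
orientation is shown to extend across the others. Then a band is cut out,
its boundary is computed, and the band is intersected with the fourth
curve. The proof below needs no secant surface, no singularity theory and
no additional genericity of the curves. The manifold on which the count
takes place is $[0,1]\times S^7$. According to \cite{V1}, Polyak found
another proof of the affine Theorem~\ref{T2}. It is described there as
unpublished, and I have not seen it.

Two of our ingredients have precedents. Lemma~\ref{Llk} is a standard
description of the linking number in $S^3$. Its projective counterpart, a
degree on the space of segments joining two curves, is due to Viro
\cite{V3}. Also, the determinant \eqref{weight} is a multiple of the
difference of two cross-ratios: that of the points $p_i$, and that of the
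planes spanned by $L$ and the tangent lines. This difference is the local
index in the count of lines meeting four lines by Srinivasan and
Wickelgren \cite{SW}.

\section{Proofs}

We use the basic properties of the Brouwer degree (see \cite{M}) and one
textbook fact: the linking number of two curves in $S^3=\partial D^4$ is
the intersection number of 2-chains which they bound in $D^4$ (see
\cite[Section~4.5]{GS}).

\subsection{Equations for the Cyclic Order}

Regard points of $\R P^3$ as one-dimensional subspaces of $\R^4$.
Throughout, $t\in[0,1]$ and $s=1-t$. Consider the following equations on
$t$ and $x=(x_1,x_2,x_3,x_4)\in(\R^4)^4$:
\begin{equation}\label{sys}
x_2=tx_1+sx_3,\qquad x_4=tx_3-sx_1.
\end{equation}

\begin{Lemma}\label{Lsys}
Let $p_1,\dots,p_4\in\R P^3$ be distinct. System \eqref{sys} has a
solution with $x_i\in p_i$ and $x\ne0$ if and only if the points lie on a
line in this cyclic order. In that case $0<t<1$, every $x_i$ is nonzero,
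$t$ is unique, and $x$ is unique up to a nonzero real factor.
\end{Lemma}

\begin{proof}
For $t=0$ or $1$ the equations force $x=0$, because the $p_i$ are
distinct. For $0<t<1$, if one of the three vectors in either equation
vanishes, then so do the other two. Thus in a nonzero solution every
$x_i$ is nonzero, and $p_2,p_4$ lie on the line $p_1p_3$.

Now let the points be collinear. Choose nonzero $e_1\in p_1$,
$e_3\in p_3$ and give the point $[ae_1+be_3]$ the coordinate $b/a$. Then
$p_1,p_2,p_3,p_4$ have coordinates $0,m_2,\infty,m_4$. For $x_1=ae_1$ and
$x_3=be_3$, the vectors \eqref{sys} belong to $p_2$ and $p_4$ exactly when
$$m_2=\frac st\cdot\frac ba,\qquad m_4=-\frac ts\cdot\frac ba.$$
This is solvable if and only if $m_2m_4<0$, which is the condition of
cyclic order. The only solution is then $s/t=\sqrt{-m_2/m_4}$,
$b/a=m_2t/s$.
\end{proof}

\subsection{The Weight of a Line}

For $L\in\mathcal P$ take $t$ and $x$ from Lemma~\ref{Lsys}. Choose
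$v_i\in\R^4$ so that the velocity of $[x_i+\varepsilon v_i]$ at
$\varepsilon=0$ is a positive tangent vector of $C_i$. Let $V$ be the
plane spanned by $x_1,x_3$, and let $w_i$ be the orthogonal projection of
$v_i$ to $W=V^\perp$. Choose a basis $e,e'$ of $W$ with
$\det(x_1,x_3,e,e')=1$, and write vectors of $W$ as columns in this basis.
Put $[ij]=\det(w_i,w_j)=\det(x_1,x_3,v_i,v_j)$ and
\begin{equation}\label{weight}
\Delta=\det\begin{pmatrix}-tw_1&w_2&-sw_3&0\\ sw_1&0&-tw_3&w_4\end{pmatrix}
=t^2[12][34]-s^2[14][23].
\end{equation}
Define $\omega(L)=\sign\Delta$.

The choices do not matter. Each $v_i$ is determined up to a positive
factor and the addition of a multiple of $x_i$, and replacing all
$x_i,v_i$ by $cx_i,cv_i$ multiplies $\Delta$ by $c^8$. A linear
automorphism $g$ of $\R^4$ multiplies $\Delta$ by $(\det g)^2$, so
$\omega(L)$ is projectively invariant.

\begin{Lemma}\label{Lnz}
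$\Delta\ne0$, so that $\omega(L)=\pm1$.
\end{Lemma}

\begin{proof}
By (G3) the $w_i$ are pairwise linearly independent. A linear dependence
between the columns in \eqref{weight} gives vectors $y_i\in\R w_i$, not
all zero, which satisfy \eqref{sys} with the same $t$. By
Lemma~\ref{Lsys} none of them is zero. Hence $x_1,x_3,y_1,y_3$ is a basis
of $\R^4$. Let $\xi_1,\xi_3,\eta_1,\eta_3$ be the corresponding
coordinates. The nonsingular quadric $\xi_1\eta_3=\xi_3\eta_1$ contains
$L$. Since the $\eta$-coordinates of $y_i$ equal the $\xi$-coordinates of
$x_i$, its tangent plane at $p_i$ is the projectivization of $V+\R y_i$.
This space contains $v_i$ for every $i$, contrary to (G4).
\end{proof}

\subsection{Cones and Linking Numbers}

For an oriented smooth knot $A\subset S^3$ let
$K(A)=\{ra\mid r\ge0,\ a\in A\}$. A parametrization $S^1\to A$ extends
radially to a norm-preserving homeomorphism $\R^2\to K(A)$, which is a
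diffeomorphism off the origin. We use it to identify $K(A)$ with the
oriented plane $\R^2$.

Let $f:\R^n\to\R^n$ be continuous, satisfy $f(rx)=rf(x)$ for $r\ge0$, and
vanish only at $0$. Then $f$ is proper, and its degree equals that of
$f/|f|:S^{n-1}\to S^{n-1}$. The degree of a Cartesian product of two such
maps is the product of their degrees.

\begin{Lemma}\label{Llk}
For disjoint oriented knots $A,B\subset S^3$, the map
$K(A)\times K(B)\to\R^4$, $(a,b)\mapsto b-a$, has degree $\lk(A,B)$.
\end{Lemma}

\begin{proof}
The discs $K(A)\cap D^4$ and $K(B)\cap D^4$ are bounded by $A$ and $B$ and
meet only at $0$. To compute their intersection number $\lk(A,B)$, shift
the first disc, away from its boundary, by a small generic vector $z$.
The intersection points are then given by $a+z=b$, so they are the
preimages of $z$. The intersection signs are the signs of the Jacobian,
because negating two columns does not change a determinant.
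\end{proof}

\subsection{The Homotopy}

Let $\widetilde C_i\subset S^3$ be the full preimage of $C_i$, with the
lifted orientation. Choose a component $A_i$ of each $\widetilde C_i$. On
$K(A_1)\times\dots\times K(A_4)=\R^8$ define
$$F_t(x)=t\,(x_2-x_1,\ x_4-x_3)+s\,(x_2-x_3,\ x_4+x_1)\ \in\ \R^4\times\R^4,$$
and let $F:[0,1]\times S^7\to\R^8$ be the restriction of this homotopy to
$|x|=1$.

The equation $F_t(x)=0$ is system \eqref{sys}. So by Lemma~\ref{Lsys}
each zero of $F$ determines a line $L\in\mathcal P$, and there are
finitely many zeros. At each of them $0<t<1$ and all $x_i\ne0$; in
particular, $F$ is smooth near its zeros.

\begin{Lemma}\label{Ljac}
At a zero of $F$, the sign of the Jacobian is the weight of the
corresponding line.
\end{Lemma}

\begin{proof}
The pair $x_i,v_i$ is a positive basis of the tangent plane of $K(A_i)$.
Therefore $\partial_t,v_1,x_2,v_2,x_3,v_3,x_4,v_4$, projected along the
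radial vector $x$, form a positive tangent basis of $[0,1]\times S^7$. By
homogeneity the radial derivative of $F_t$ vanishes at a zero. So the
Jacobian in this basis is
$$\det\begin{pmatrix}
x_3-x_1&-tv_1&x_2&v_2&-sx_3&-sv_3&0&0\\
-x_1-x_3&sv_1&0&0&-tx_3&-tv_3&x_4&v_4
\end{pmatrix}.$$
Use the basis $x_1,x_3,e,e'$ in both copies of $\R^4$. The odd-numbered
columns lie in $V\oplus V$. Move these columns, and the four rows
corresponding to $V\oplus V$, to the front. Both permutations are even,
and the matrix becomes block triangular, with determinant
$$\det\begin{pmatrix}
-1&t&0&0\\ 1&s&-s&0\\ -1&0&0&-s\\ -1&0&-t&t
\end{pmatrix}\cdot\Delta=2st\,\Delta.$$
By Lemma~\ref{Lnz} this is nonzero, and its sign is $\omega(L)$.
\end{proof}

Let $A_1^*$ be the image of the oriented knot $A_1$ under the antipodal
map. It is again an oriented component of $\widetilde C_1$.

\begin{Lemma}\label{Lcount}
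The sum of the weights over the zeros of $F$ is
$$\lk(A_1,A_2)\lk(A_3,A_4)-\lk(A_2,A_3)\lk(A_4,A_1^*).$$
\end{Lemma}

\begin{proof}
Remove small balls around the zeros from $[0,1]\times S^7$. The map
$F/|F|$ is defined on the remaining manifold, so it has total degree zero
on the boundary. By Lemma~\ref{Ljac} this says that the sum of the weights
is $\deg F_1-\deg F_0$.

The map $F_1$ is a product of two difference maps, so
$\deg F_1=\lk(A_1,A_2)\lk(A_3,A_4)$ by Lemma~\ref{Llk}. The map $F_0$ is
such a product in the variables $(x_3,x_2)$ and $(-x_1,x_4)$, where
$-x_1\in K(A_1^*)$. Permuting two-dimensional factors preserves
orientation, so $\deg F_0=\lk(A_3,A_2)\lk(A_1^*,A_4)$. It remains to
recall that $\lk$ is symmetric.
\end{proof}

\subsection{Proof of Theorem 1}

Sum Lemma~\ref{Lcount} over all choices of $A_1,\dots,A_4$. By (G2) and
Lemma~\ref{Lsys}, a line $L\in\mathcal P$ gives exactly two solutions
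$(t,\pm x)$ with $|x|=1$. Each of them belongs to exactly one choice of
components, since all $x_i\ne0$. As $A_1$ runs through the components of
$\widetilde C_1$, so does $A_1^*$. Hence
$$2\sum_{L\in\mathcal P}\omega(L)=
\lk(\widetilde C_1,\widetilde C_2)\lk(\widetilde C_3,\widetilde C_4)-
\lk(\widetilde C_2,\widetilde C_3)\lk(\widetilde C_4,\widetilde C_1).$$
Finally, $\lk(\widetilde C_i,\widetilde C_j)=2\lk(C_i,C_j)$. Indeed, the
preimage of a chain bounded by $2C_i$ is bounded by $2\widetilde C_i$, and
each intersection point with $C_j$ lifts to two points of the same sign.
\qed

\subsection{Proof of Theorem 2}

Let the plane at infinity be given by a linear form $h$ on $\R^4$. If
$[a],[b]$ are distinct points of $\R^3$, a positive combination of $a$ and
$b$ represents a point of the finite segment between them if and only if
$h(a)h(b)>0$. In \eqref{sys}, $x_2$ is a positive combination of
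$x_1,x_3$, and $x_3$ is a positive combination of $x_1,x_4$. So a line
$L\in\mathcal P$ belongs to $\mathcal A$ if and only if all $h(x_i)$ have
the same sign. In that case exactly one of the solutions $(t,\pm x)$ has
all $h(x_i)>0$.

Sum Lemma~\ref{Lcount} over the components $A_i$ lying in the hemisphere
$h>0$. This counts each line of $\mathcal A$ once, and no other line. The
hemisphere projects diffeomorphically onto $\R^3$, so the first products
add up to $\lk(C_1,C_2)\lk(C_3,C_4)$. The second products vanish, because
$A_4$ and $A_1^*$ lie in opposite hemispheres. \qed

\begin{thebibliography}{99}

\bibitem{BCSS} R.~Budney, J.~Conant, K.~P.~Scannell and D.~Sinha,
\emph{New perspectives on self-linking}, Adv. Math. 191 (2005), 78--113.

\bibitem{D} E.~Denne, \emph{Quadrisecants and essential secants of knots:
with applications to the geometry of knots}, arXiv:1608.02608.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-Manifolds and Kirby
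Calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{K} G.~Kuperberg, \emph{Quadrisecants of knots and links},
J. Knot Theory Ramifications 3 (1994), 41--50.

\bibitem{M} J.~Milnor, \emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, 1965.

\bibitem{MM} H.~R.~Morton and D.~M.~Q.~Mond, \emph{Closed curves with no
quadrisecants}, Topology 21 (1982), 235--243.

\bibitem{P} E.~Pannwitz, \emph{Eine elementargeometrische Eigenschaft von
Verschlingungen und Knoten}, Math. Ann. 108 (1933), 629--672.

\bibitem{SW} P.~Srinivasan and K.~Wickelgren, \emph{An arithmetic count of
the lines meeting four lines in $\mathbf P^3$}, Trans. Amer. Math. Soc.
374 (2021), 3427--3451.

\bibitem{V1} J.~Viro (Drobotukhina), \emph{Lines and circles joining
components of a link}, arXiv:math/0511527.

\bibitem{V2} J.~Viro, \emph{Lines joining components of a link},
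J. Knot Theory Ramifications 18 (2009), 865--888.

\bibitem{V3} J.~Viro, \emph{Linking number in a projective space as the
degree of a map}, arXiv:math/0405364.

\end{thebibliography}
\end{document}
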